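\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[text={5.58in,8.5in},centering,letterpaper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\GL}{GL}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\PML}{\mathcal{PML}}

\begin{document}

\title[One extra bridge suffices]{One extra bridge equates bridge number,\\ meridional rank and rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the complement of every link $L\subset S^3$ contains an unknot $U$ for which the bridge number, the meridional rank and the group rank of $L\cup U$ all equal $\beta(L)+1$. This value is optimal for every $L$, and it improves the value $2\beta(L)-1$ of Blair, Kjuchukova and Pfaff. The unknot can be replaced by any link $J$, giving the optimal value $\beta(L)+\beta(J)$, and one way of linking $L$ with $J$ works for all pairs with given bridge numbers. We also obtain prescribed Coxeter quotients and arbitrarily large bridge distance.
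\end{abstract}

\maketitle

\section{Introduction}

For a link $L\subset S^3$, write $\beta(L)$ for the bridge number and $\mu(L)$ for the least number of meridians which generate $\pi(L):=\pi_1(S^3\setminus L)$. A bridge position supplies one generating meridian per bridge, so
\[
\rank\pi(L)\leq\mu(L)\leq\beta(L).
\]
The meridional rank conjecture (MRC) of Cappell and Shaneson~\cite[Problem 1.18]{K3} predicts that the second inequality is always an equality. Known cases include Montesinos links~\cite{BZie}, torus links~\cite{RZ}, knots with graph manifold exterior~\cite{BDJW}, twisted links and many arborescent links~\cite{BBK,BBKM}, and iterated Whitehead doubles of two-bridge knots~\cite{GGLW}. Blair, Kjuchukova and Pfaff~\cite[Theorem 1.1]{BKP} proved that every link is one component away from such a case: if $L$ is in bridge position with $b>1$ bridges, then adding a suitable unknot makes all three invariants equal to $2b-1$. Their unknot has $b-1$ bridges. We show that one bridge is enough.

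\begin{theorem}\label{thm:unknot}
Let $L\subset S^3$ be a link in bridge position with $b\geq1$ bridges. The complement of $L$ contains an unknot $U$ with
\[
\beta(L\cup U)=\mu(L\cup U)=\rank\pi(L\cup U)=b+1.
\]
\end{theorem}

Counting the maxima on each sublink gives $\beta(L\cup J)\geq\beta(L)+\beta(J)$ for any disjoint links $L$ and $J$. So the case $b=\beta(L)$ of Theorem~\ref{thm:unknot} is best possible for every link. We in fact prove more. The added link need not be an unknot, and the way in which the two links are entangled can be fixed before either of them is known.

We read braids from top to bottom and write $\widehat\xi$ for the plat closure of $\xi\in B_{2n}$. Every link in bridge position with $n$ bridges has this form.

\begin{definition}\label{def:weave}
Let $b,c\geq 1$. Call the first $2b$ strands of a braid in $B_{2b+2c}$ \emph{left} and the others \emph{right}. A \emph{weave} of type $(b,c)$ is a pure braid which becomes trivial when the left strands are deleted, and also when the right strands are deleted. Given a weave $\omega$ and plats $L=\widehat\zeta$ and $J=\widehat\eta$, where $\zeta\in B_{2b}$ and $\eta\in B_{2c}$, let $L\cup_\omega J$ be the plat closure of $\omega\cdot(\zeta\times\eta)$. Here $\zeta\times\eta$ denotes the two braids side by side.
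\end{definition}

The link $L\cup_\omega J$ is the union of a copy of $L$ and a copy of $J$.

\begin{theorem}\label{thm:universal}
For all $b,c\geq1$ there is a single weave $\omega$ of type $(b,c)$ such that
\begin{equation}\label{eq:main}
\beta(L\cup_\omega J)=\mu(L\cup_\omega J)=\rank\pi(L\cup_\omega J)=b+c
\end{equation}
for all $L=\widehat\zeta$ and $J=\widehat\eta$ with $\zeta\in B_{2b}$ and $\eta\in B_{2c}$. Moreover, if $b+c\geq3$ and $D\in\mathbb N$, then $\omega$ can be chosen so that all of these links are hyperbolic and have bridge distance at least $D$.
\end{theorem}

Perturbing a bridge position raises the number of bridges by one. Together with the lower bound above, this determines the whole range of values.

\begin{corollary}
Let $L$ and $J$ be links and let $n\in\mathbb N$. A copy of $J$ can be embedded in $S^3\setminus L$ so that $\beta(L\cup J)=\mu(L\cup J)=\rank\pi(L\cup J)=n$ if and only if $n\geq\beta(L)+\beta(J)$.
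\end{corollary}

The lower bounds in~\cite{BKP} come from \emph{maximal rank Coxeter quotients}, following~\cite{BBK}. These are surjections from the link group onto a Coxeter group whose Coxeter rank is the bridge number, taking meridians to reflections. If the weave may depend on the links, such quotients also exist at the optimal bridge number, and they can be prescribed.

\begin{proposition}\label{prop:coxeter}
Let $L=\widehat\zeta$ and $J=\widehat\eta$ with $\zeta\in B_{2b}$ and $\eta\in B_{2c}$. Let $W$ be any Coxeter group of Coxeter rank $b+c$ whose reflections are all conjugate. Then there is a weave $\omega$ such that Equation~\ref{eq:main} holds and $W$ is a maximal rank Coxeter quotient of $\pi(L\cup_\omega J)$.
\end{proposition}

Our starting point is the idea of~\cite{BKP} that odd twist regions between two sublinks can be chosen to create a quotient without altering either sublink. To avoid extra bridges, we let one strand travel through the diagram and imitate the crossings of the other link. For Theorem~\ref{thm:universal} we use affine representations in characteristic three. They sort the braids $\zeta\times\eta$ into finitely many types. We assign a different representation to each type, and the Chinese remainder theorem lets a single weave serve all of them.

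The paper has four further sections. Section~\ref{sec:coxeter} contains a short, explicit proof of Theorem~\ref{thm:unknot} and the proof of Proposition~\ref{prop:coxeter}. In Section~\ref{sec:proof} we construct the weave in Theorem~\ref{thm:universal}, and in Section~\ref{sec:distance} we make the distance large. Section~\ref{sec:end} is a closing comment.

\section{Maximal Rank Quotients of Plats}\label{sec:coxeter}

\subsection{Labelings and Rank}
For any group $G$, the Wirtinger relations give a right action of $B_{2n}$ on $G^{2n}$:
\[
(\dots,g_p,g_{p+1},\dots)\,\sigma_p=(\dots,g_pg_{p+1}g_p^{-1},g_p,\dots).
\]
Note that $\sigma_p^{-1}$ moves the entry $g_{p+1}$, unchanged, to position $p$. A tuple is \emph{paired} if $g_{2p}=g_{2p-1}^{-1}$ for all $p$. Recording the images of the top meridians identifies the homomorphisms $\pi(\widehat\xi)\to G$ with the paired tuples $\g$ for which $\g\xi$ is paired. The following standard rules are direct computations. The last is the twist region rule used in~\cite{BBK,BKP}, which has its origin in~\cite{Br}.

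\begin{enumerate}
\item[(R1)] The full twist on a set of consecutive strands replaces each of their labels $g$ by $PgP^{-1}$, where $P$ is the product of those labels.
\item[(R2)] Two adjacent strands labeled $g,g^{-1}$ can pass together over a neighboring strand, with all three keeping their labels.
\item[(R3)] If $g_p=g_{p+1}$, then $\sigma_p$ fixes the tuple. If $g_p,g_{p+1}$ are involutions and $(g_pg_{p+1})^m=1$, then $\sigma_p^m$ fixes the tuple.
\end{enumerate}

Let $V\neq0$ be a finite vector space and $\Aff(V)$ its affine group. A \emph{lift} of $g\in\GL(V)$ is an affine map $z\mapsto gz+v$. A lift of a tuple is a tuple of lifts of its entries. The next lemma is a twisted form of the classical bound on bridge number by Fox colorings; see~\cite{Pr}.

\begin{lemma}\label{lem:count}
Let $\g\in\GL(V)^{2n}$ be paired. If $\xi\in B_{2n}$ fixes every paired lift of $\g$, then $\beta(\widehat\xi)=\mu(\widehat\xi)=\rank\pi(\widehat\xi)=n$.
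\end{lemma}

\begin{proof}
The paired lifts give $|V|^n$ distinct homomorphisms $\pi(\widehat\xi)\to\Aff(V)$. All have the same linear part, since the top meridians generate. A group with $r$ generators has at most $|V|^r$ homomorphisms with a given linear part. Hence $n\leq\rank\pi(\widehat\xi)\leq\mu(\widehat\xi)\leq\beta(\widehat\xi)\leq n$.
\end{proof}

\subsection{One Extra Bridge}

\begin{proof}[Proof of Theorem~\ref{thm:unknot}]
Write $L=\widehat\zeta$ with $\zeta\in B_{2b}$, and set
\[
\kappa=\sigma_{2b}^3\,\sigma_{2b-1}\,\sigma_{2b-2}^3\cdots\sigma_2^3\,\sigma_1\in B_{2b+2}.
\]
This braid takes strand $2b+1$ to position $1$, and that strand is involved in all of its crossings. In a word for $\zeta$, keep the letters of odd index and replace each letter $\sigma_{2p}^{\pm1}$ by $\kappa\sigma_{2p+1}^{\pm1}\kappa^{-1}$. Call the result $\xi\in B_{2b+2}$. The last two strands of $\xi$ end where they start, and deleting them gives back $\zeta$. Thus $\widehat\xi=L\cup U$, where $U$ has one maximum and so is unknotted.

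Take $V=\F_3$ and $\g=(-1,\dots,-1)$. The lifts of $-1$ are involutions, and the product of any two has order dividing $3$. Since $\xi$ is a word in the $\sigma_{2p-1}$ and the $\sigma_{2p}^3$, it fixes every paired lift of $\g$ by (R3). Now apply Lemma~\ref{lem:count}.
\end{proof}

In the language of~\cite{BKP}, this link is a loose fishnet of width $2b+2$ whose even columns contain only multiples of $3$. Labeling its maxima by the transpositions $(p\ \,p{+}1)$ gives a maximal rank quotient onto $S_{b+2}$.

\subsection{Prescribing the Coxeter Group}

\begin{proof}[Proof of Proposition~\ref{prop:coxeter}]
Let $n=b+c$ and let $a_1,\dots,a_n$ be the Coxeter generators of $W$. Because they are conjugate, the edges of odd weight in the Coxeter graph contain a spanning tree $T$. Let $\widetilde W$ be the Coxeter group on the same generators in which the weights on $T$ are tripled and all other weights are $\infty$. It surjects onto $W$.

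A \emph{state} is an ordering of the vertices of $T$, with $b$ of them marked left and $c$ marked right. Writing each vertex twice, we get a tuple in $\widetilde W^{2n}$ and a marking of the $2n$ positions. A \emph{move} from one state to another is a braid which carries the first tuple to the second, and whose strands join positions with equal marks. Deleting the strands of one mark or the other gives the \emph{parts} of the move, a pair in $B_{2b}\times B_{2c}$. Moves can be composed and inverted, and their parts multiply accordingly.

Any two states are joined by a move. Indeed, (R2) lets us reorder the vertices, with each keeping its mark. Next, suppose that the first two vertices have different marks and span an edge of $T$, with odd weight $m$ in $\widetilde W$. Then $\sigma_2^m\sigma_1\sigma_3\sigma_2^m$ fixes the tuple by (R3), and it exchanges the marks of these two vertices. As $T$ is connected, such exchanges produce every marking.

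\smallskip
\emph{Claim. For every state $X$ and every $\zeta\in B_{2b}$, some move from $X$ to itself has parts $(\zeta,1)$.}
\smallskip

Conjugating by moves, we see that it is enough to prove this for one state. We use induction on the number of vertices of the tree.

If $b=1$, use half twists on the two left strands.

If $b,c\geq2$, choose $X$ so that its last vertex is a leaf marked right. Apply the inductive hypothesis to the remaining vertices.

If $b=2$ and $c=1$, then $T$ is a path, with odd weights $m,m'$ say. Order its vertices along the path and mark the middle one right. With $\kappa=\sigma_2^m\sigma_4^{m'}$, the braids $\sigma_1$, $\kappa\sigma_3\kappa^{-1}$ and $\sigma_5$ are moves from $X$ to itself. Their parts are $(\sigma_1,1)$, $(\sigma_2,1)$ and $(\sigma_3,1)$.

If $b\geq3$ and $c=1$, choose $X$ so that its first and last vertices are leaves marked left. Omitting one leaf or the other, we obtain by induction all braids on the last $2b-2$ left strands and all braids on the first $2b-2$ left strands. These generate $B_{2b}$, which proves the claim.

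\smallskip
By symmetry the claim also holds for parts $(1,\eta)$. So there is a braid $\xi$ with parts $(\zeta,\eta)$ which preserves the first $2b$ positions and fixes $(a_1,a_1,\dots,a_n,a_n)$. Then $\omega=\xi(\zeta\times\eta)^{-1}$ is a weave, $\widehat\xi=L\cup_\omega J$, and $\pi(\widehat\xi)$ maps onto $\widetilde W$, and hence onto $W$, with meridians going to reflections.

Finally, the finite weights of $\widetilde W$ are multiples of $3$. Hence any choice of $n$ lifts of $-1$ defines a homomorphism $\widetilde W\to\Aff(\F_3)$. It follows that $\xi$ fixes every paired lift of $(-1,\dots,-1)$, and Lemma~\ref{lem:count} gives Equation~\ref{eq:main}.
\end{proof}

\begin{remark}
For $b+c\geq3$, no other Coxeter group occurs for all $L$ and $J$. Suppose that $L$ and $J$ are unknots and that a Coxeter quotient $W$ of $\pi(L\cup J)$ has several classes of reflections. Abelianizing shows that there are exactly two, one for each component. Killing either class leaves the Coxeter group on the generators in the other class, and this is a quotient of $\mathbb Z$. So $W$ has only two Coxeter generators.
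\end{remark}

\section{Proof of Theorem~\ref{thm:universal}}\label{sec:proof}

Here we prove the first assertion of the theorem. Put $n=b+c$, and let $N$ be the group of weaves of type $(b,c)$. It is normalized by the pure braid group and by $B_{2b}\times B_{2c}$. If a braid $\kappa$ brings one left and one right strand to the positions $p$ and $p+1$, then $\kappa\sigma_p^2\kappa^{-1}\in N$.

Let $\chi$ be the braid which passes the right strands, as a block, over the left strands. Conjugation by $\chi$ preserves plat closures, takes $\zeta\times\eta$ to $\eta\times\zeta$, and takes weaves of type $(b,c)$ to weaves of type $(c,b)$. We may therefore assume that
\[
c=1\qquad\text{or}\qquad b,c\geq2.
\]
In the second case put $B=B_{2b}\times B_{2c}$. In the first case the crossings of $\eta$ are undone at the last minimum, so we take $\eta=1$ and put $B=B_{2b}$.

Two braids \emph{agree over} $\g\in\GL(V)^{2n}$ if they have the same effect on every lift of $\g$. A braid is \emph{trivial over} $\g$ if it fixes every lift. Note that if $\xi$ and $\xi'$ agree over $\g\kappa$, then $\kappa\xi\kappa^{-1}$ and $\kappa\xi'\kappa^{-1}$ agree over $\g$.

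\subsection{A Supply of Representations}
Let $q_1,q_2,\dots$ be the odd primes, and set
\[
m_j=\tfrac12(3^{q_j}-1),\qquad e_j=9^{q_j}-1 .
\]
Then $m_j>1$, $m_j\equiv1\pmod 6$ and $m_j\mid e_j$. For $i\neq j$ we have $\gcd(3^{q_j}-1,3^{2q_i}-1)=2$, and therefore
\begin{equation}\label{eq:coprime}
\gcd(3m_j,e_i)=1 .
\end{equation}
Let $K_j$ be the field with $3^{q_j}$ elements. Choose $s_j\in K_j^\times$ of order $m_j$, and put $\tau_j=s_j+s_j^{-1}$. Then $\tau_j^2\notin\F_3$. Otherwise $s_j^2$ would satisfy a quadratic equation over $\F_3$, giving $s_j^{16}=1$.

If $c=1$, let $V_j=K_j$, $x_j=-1$ and $y_j=-s_j$. If $c\geq2$, let $V_j=K_j^2$ and
\[
x_j=-\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
y_j=-\begin{pmatrix}1&0\\-\tau_j^2&1\end{pmatrix}.
\]
Up to sign, this is a parabolic representation, in the sense of Riley~\cite{Ri}, of the group of the $(2,m_j)$ torus knot. Note that $(x_j+1)^2=0$ in both cases, and that $(y_j+1)^2=0$ when $c\geq2$.

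\begin{lemma}\label{lem:matrices}
Each of the four products $x_j^{\pm1}y_j^{\pm1}$ has order dividing $e_j$ and does not have $1$ as an eigenvalue. If $c\geq2$, then the pair $(x_j,y_j)$ is conjugate to $(y_j,x_j)$, and
\[
(x_jy_j)^l\,y_j\,(x_jy_j)^{-l}=x_j\qquad\text{whenever } 2l\equiv1\pmod{m_j}.
\]
\end{lemma}

\begin{proof}
We drop the index $j$. If $c=1$, the products are $s^{\pm1}$. If $c\geq2$, they have determinant $1$ and trace $2\pm\tau^2\neq\pm2$. So each has two distinct eigenvalues, both different from $1$, in the field with $e+1$ elements. This proves the first statement.

For the rest, let $w=\left(\begin{smallmatrix}0&-1/\tau\\ \tau&0\end{smallmatrix}\right)$. Then $w^2=-1$ and $wxw^{-1}=y$, so $wyw^{-1}=x$. The matrix $h=-xw$ has determinant $1$ and trace $\tau$. Its eigenvalues are $s^{\pm1}$, and so $h^m=1$. Also $h^2=-xy$ and $hyh^{-1}=x$. Since $(xy)^l=\pm h^{2l}=\pm h$, the lemma follows.
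\end{proof}

\begin{lemma}\label{lem:local}
Let $\g\in\GL(V_j)^{2n}$.
\begin{enumerate}
\item[(a)] If $g_p=g_{p+1}=x_j^{\pm1}$, then $\sigma_p^3$ is trivial over $\g$.
\item[(b)] If $g_p,g_{p+1}\in\{x_j,x_j^{-1}\}$, then $\sigma_p^6$ is trivial over $\g$.
\item[(c)] Suppose that the product $P$ of some consecutive entries satisfies $P^l=1$ and does not have $1$ as an eigenvalue. Then the $l$-th power of the full twist on those strands is trivial over $\g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $X(z)=gz+v$ and $Y(z)=gz+v'$, where $g=x_j^{\pm1}$. The maps $XYX$ and $YXY$ differ by the constant $(1-g+g^2)(v-v')$. In characteristic three, $1-g+g^2=(1+g)^2=0$. So $XYX=YXY$, and this relation says that $\sigma_p^3$ fixes the pair $(X,Y)$.

(b) By (a) we may assume that $g_pg_{p+1}=1$. The product of the two lifts is then a translation, whose cube is the identity. Apply (R1).

(c) Every lift of $P$ has a fixed point, so it is conjugate to $P$ and has order dividing $l$. Apply (R1).
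\end{proof}

For a sign vector $\epsilon\in\{\pm1\}^{2n}$, define
\[
\g_j(\epsilon)=\bigl(x_j^{\epsilon_1},\dots,x_j^{\epsilon_{2b}},\,y_j^{\epsilon_{2b+1}},\dots,y_j^{\epsilon_{2n}}\bigr).
\]
Braids act on sign vectors by permuting the entries, and $\g_j(\epsilon)\theta=\g_j(\epsilon\theta)$ for $\theta\in B$. Call $\epsilon$ \emph{paired} if $\epsilon_{2p}=-\epsilon_{2p-1}$ for all $p$.

\subsection{Imitating Braids by Weaves}
The key step is to imitate a twist of two left strands in one representation, while doing nothing in the others.

\begin{lemma}\label{lem:imitate}
Let $\epsilon^1,\dots,\epsilon^r$ be sign vectors, each with opposite entries in positions $2b+1$ and $2b+2$. Put $\g_i=\g_i(\epsilon^i)$. For each $j\leq r$ there is a weave $\nu$ which agrees with $\sigma_1^2$ over $\g_j$ and is trivial over $\g_i$ for all $i\neq j$.
\end{lemma}

\begin{proof}
By Equation~\ref{eq:coprime} we can choose an integer $k$ with
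\[
k\equiv1\pmod{3m_j},\qquad k\equiv0\pmod{e_i}\quad\text{for } i\leq r,\ i\neq j.
\]

\emph{Case one: $c=1$.} Let $\kappa=\sigma_{2b}^{-1}\cdots\sigma_3^{-1}$, the empty word if $b=1$. It commutes with $\sigma_1$ and brings a right strand to position $3$. For every $i$, the tuple $\g_i\kappa$ begins with $(-1,-1,-s_i^{\pm1})$. Put
\[
\alpha=\sigma_2\sigma_1^2\sigma_2^{-1},\qquad \alpha'=\sigma_2^2,\qquad
\nu=\kappa\,(\alpha^k\alpha'^{\,k})^{2m_j}\,\kappa^{-1}.
\]
Both $\kappa\alpha\kappa^{-1}$ and $\kappa\alpha'\kappa^{-1}$ are weaves, so $\nu$ is a weave. Since $\GL(V_i)$ is abelian, $\alpha$ and $\alpha'$ fix $\g_i\kappa$. By Lemma~\ref{lem:local}(c), their $m_i$-th powers are trivial over it. Hence $\nu$ is trivial over $\g_i$ for $i\neq j$.

For the same reason, $(\alpha^k\alpha'^{\,k})^{2m_j}$ agrees over $\g_j\kappa$ with
\[
(\alpha\alpha')^{2m_j}=Z^{2m_j}\sigma_1^{-4m_j},
\]
where $Z=\alpha\alpha'\sigma_1^2$ is the full twist on the first three strands. The product of the first three labels is $-s_j^{\pm1}$, of order $2m_j$. So $Z^{2m_j}$ is trivial over $\g_j\kappa$ by Lemma~\ref{lem:local}(c). Since $-4m_j\equiv2\pmod6$, Lemma~\ref{lem:local}(b) shows that $\nu$ agrees over $\g_j$ with $\kappa\sigma_1^2\kappa^{-1}=\sigma_1^2$.

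\smallskip
\emph{Case two: $b,c\geq2$.} Write $\epsilon=\epsilon^j$. We first relabel a pair of right strands by conjugation, a device familiar from the study of Hurwitz spaces (compare~\cite{FV}). Let $S$ be the full twist on strands $2b,2b+1,2b+2$, and let $S'$ be the full twist on strands $2b+1,2b+2,2b+3$. Suppose that these four strands are labeled $(g,u,u^{-1},g')$. By (R1), $S$ replaces $u$ by $gug^{-1}$, $S'$ replaces $u$ by $g'ug'^{-1}$, and both leave $g$ and $g'$ alone. Put
\[
R=(S')^{\epsilon_{2b+3}}S^{\epsilon_{2b}},\qquad l=k(m_j+1)/2 .
\]
Applied to $\g_j$, the pure braid $R^l$ conjugates the entries in positions $2b+1$ and $2b+2$ by $(x_jy_j)^l$. By Lemma~\ref{lem:matrices} they become $x_j^{\epsilon_{2b+1}}$ and $x_j^{\epsilon_{2b+2}}$. Applied to $\g_i$ with $i\neq j$, it conjugates them by one of the elements $(x_i^{\pm1}y_i^{\pm1})^l=1$.

Choose $p\in\{2b+1,2b+2\}$ with $\epsilon_p=\epsilon_2$, and let $\kappa=R^l\sigma_{p-1}^{-1}\cdots\sigma_3^{-1}$. Since $b\geq2$, this braid commutes with $\sigma_1$. It brings a right strand to position $3$, and
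\[
\g_j\kappa=(x_j^{\epsilon_1},x_j^{\epsilon_2},x_j^{\epsilon_2},\dots),\qquad
\g_i\kappa=(x_i^{\pm1},x_i^{\pm1},y_i^{\pm1},\dots)\quad(i\neq j).
\]
Define
\[
\nu=\kappa\,\sigma_2^{4k-1}\,\sigma_1^{2k}\,\sigma_2^{1-4k}\,\kappa^{-1}.
\]
This is a weave, because $\kappa\sigma_2^{4k-1}$ brings a left and a right strand to positions $1$ and $2$.

Let $i\neq j$. By Lemmas~\ref{lem:matrices} and~\ref{lem:local}(c), $\sigma_2^{4k}$ is trivial over $\g_i\kappa$. So the tuple $\g_i\kappa\sigma_2^{4k-1}=\g_i\kappa\sigma_2^{-1}$ begins with $(x_i^{\pm1},y_i^{\pm1})$. By the same lemmas, $\sigma_1^{2k}$ is trivial over this tuple. Hence $\nu$ is trivial over $\g_i$.

Finally, $3\mid 4k-1$ and $2k\equiv2\pmod6$. By Lemma~\ref{lem:local}(a) and (b), the braids $\sigma_2^{\pm(4k-1)}$ are trivial over $\g_j\kappa$, and $\sigma_1^{2k}$ agrees with $\sigma_1^2$ over it. As $\sigma_1^2$ fixes $\g_j\kappa$, the weave $\nu$ agrees over $\g_j$ with $\kappa\sigma_1^2\kappa^{-1}=\sigma_1^2$.
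\end{proof}

\begin{lemma}\label{lem:simultaneous}
Let $\epsilon^1,\dots,\epsilon^r$ be paired sign vectors, and let $\theta_1,\dots,\theta_r\in B$ satisfy $\epsilon^j\theta_j=\epsilon^j$. There is a weave which, for every $j$, agrees with $\theta_j$ over $\g_j=\g_j(\epsilon^j)$.
\end{lemma}

\begin{proof}
Fix $j$, and let $\Gamma$ be the stabilizer of $\epsilon^j$ in $B$. Let $H$ be the set of $\theta\in\Gamma$ for which some weave agrees with $\theta$ over $\g_j$ and is trivial over all other $\g_i$. Since $\Gamma$ permutes the lifts of $\g_j$, the set $H$ is a subgroup. We show that $H=\Gamma$.

Let $\gamma\in B_{2b}$. Apply Lemma~\ref{lem:imitate} to the sign vectors $\epsilon^i\gamma$, obtaining $\nu$. The weave $\gamma\nu\gamma^{-1}$ shows that $\gamma\sigma_1^2\gamma^{-1}\in H$. So $H$ contains all pure braids on the left strands. If the first two entries of $\epsilon^j\gamma$ are equal, then $\gamma\sigma_1\gamma^{-1}$ agrees over $\g_j$ with the pure braid $\gamma\sigma_1^4\gamma^{-1}$, by Lemma~\ref{lem:local}(a). So it lies in $H$ as well. These half twists realize all transpositions of left strands with equal signs. Therefore $H\supseteq\Gamma\cap B_{2b}$, which suffices when $c=1$.

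If $b,c\geq2$, conjugate by $\chi$. By (R2), this interchanges the two blocks of each $\g_i$. The roles of $x_i$ and $y_i$ are symmetric by Lemma~\ref{lem:matrices}, so the same argument gives $H\supseteq\Gamma\cap B_{2c}$. Again $H=\Gamma$.

Thus for each $j$ there is a weave $\nu_j$ which agrees with $\theta_j$ over $\g_j$ and is trivial over the other $\g_i$. The product $\nu_1\cdots\nu_r$ is the required weave.
\end{proof}

\subsection{Construction of the Weave}\label{sec:construction}

\emph{Step one: there are finitely many types.} Call $(\epsilon,\theta)$ \emph{admissible} if $\epsilon$ is a paired sign vector, $\theta\in B$ and $\epsilon\theta=\epsilon$. Record a lift of $\g_j(\epsilon)$ by its translation parts $(v_1,\dots,v_{2n})\in V_j^{2n}$. For any sign vector and any $p<2b$, the generator $\sigma_p$ acts on these by
\[
(v_p,v_{p+1})\longmapsto\bigl((1-x_j^{\epsilon_{p+1}})v_p+x_j^{\epsilon_p}v_{p+1},\ v_p\bigr).
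\]
When $c\geq 2$, the same formula holds for $p>2b$ with $y_j$ in place of $x_j$.

Let $A=\F_3[t]/(t+1)^2$, a finite ring in which $t$ is a unit. Compose the above maps along a word for $\theta$. We find that $\theta$ acts on the lifts of $\g_j(\epsilon)$ through a pair of matrices
\[
M(\epsilon,\theta)\in\GL_{2b}(A)\times\GL_{2c}(A),
\]
where $t$ acts as $x_j$ in the first block and as $y_j$ in the second. (If $c=1$, the second block is simply the identity.) The point is that $M(\epsilon,\theta)$ \emph{does not depend on $j$}. Call $(\epsilon,M(\epsilon,\theta))$ the \emph{type} of the admissible pair. There are finitely many types. If $(\epsilon,\theta)$ and $(\epsilon,\theta')$ have the same type, then $\theta$ and $\theta'$ agree over $\g_j(\epsilon)$ for every $j$.

\smallskip
\emph{Step two: one representation for each type.} Choose admissible pairs $(\epsilon^1,\theta_1),\dots,(\epsilon^r,\theta_r)$ representing all types. By Lemma~\ref{lem:simultaneous} there is a weave $\omega$ which, for every $j\leq r$, agrees with $\theta_j^{-1}$ over $\g_j=\g_j(\epsilon^j)$. Only $b$ and $c$ have entered into its construction.

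Now let $\theta=\zeta\times\eta\in B$ be arbitrary. An orientation of $\widehat\theta$ gives a paired sign vector $\epsilon$ at the top of $\theta$, and a paired sign vector $\epsilon\theta$ at the bottom. Appending suitable generators $\sigma_{2p-1}$ to $\theta$, we can arrange that $\epsilon\theta=\epsilon$. This does not change the plat closure of $\omega\theta$. Then $(\epsilon,\theta)$ has the same type as some $(\epsilon^j,\theta_j)$, and so $\omega\theta$ is trivial over the paired tuple $\g_j$. Lemma~\ref{lem:count} gives Equation~\ref{eq:main}.\qed

\begin{remark}\label{rem:coset}
Let $N_0$ be the group of weaves which are trivial over $\g_1,\dots,\g_r$. It has finite index in $N$, because the sets $\Aff(V_j)^{2n}$ are finite. The proof applies to every weave in the coset $\omega N_0$.
\end{remark}

\begin{remark}
As observed in~\cite{BKP}, the Heegaard genus of a link exterior and the tunnel number plus one both lie between the group rank and the bridge number. For $L\cup_\omega J$ they therefore equal $b+c$ as well.
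\end{remark}

\section{Distance}\label{sec:distance}

Assume that $n=b+c\geq3$, and let $\Sigma$ be a level sphere of a plat, with its $2n$ punctures. The \emph{disk set} of the tangle on either side consists of the essential curves in $\Sigma$ which bound disks in the complement of that tangle. The \emph{distance} of $\Sigma$ is the distance between the two disk sets in the curve complex. The bridge distance of a link is the largest distance of a minimal bridge sphere. A link having a bridge sphere of distance at least $3$ is hyperbolic, by Bachman and Schleimer~\cite{BS}; see~\cite[Section 5]{IM} for this formulation for links. To complete the proof of Theorem~\ref{thm:universal}, we therefore need only make the distance large for all $\zeta$ and $\eta$ at once.

We follow the pseudo-Anosov method of Kobayashi and Hempel~\cite{Ko,He}, and we use standard facts about the space $\PML$ of projective measured laminations on $\Sigma$; see~\cite{FLP,PH}. Braids act on $\PML$ from the right, by carrying curves from the top level to the bottom level.

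\subsection{The Union of the Disk Sets}
The disk set of one trivial tangle is nowhere dense in $\PML$~\cite{IM}. We need to control infinitely many tangles together. Let $F$ be the free group on $x$ and $y$. For each sign vector $\epsilon$ which sums to zero on both blocks, let $\phi_\epsilon\colon\pi_1(\Sigma)\to F$ send the standard meridians to
\[
(x^{\epsilon_1},\dots,x^{\epsilon_{2b}},y^{\epsilon_{2b+1}},\dots,y^{\epsilon_{2n}}).
\]
Let $\mathcal E$ be the set of essential simple closed curves killed by at least one of these finitely many homomorphisms.

Consider the tangle formed by any $\zeta\times\eta$ and the minima below it. Orienting it gives a sign vector $\epsilon$ such that $\phi_\epsilon$ extends over its complement. So its disk set lies in $\mathcal E$. Likewise, $\mathcal E$ contains the disk set $\mathcal D$ of the tangle formed by the $n$ maxima.

\begin{lemma}\label{lem:notdense}
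The set $\mathcal E$ is not dense in $\PML$.
\end{lemma}

\begin{proof}
In the quotient $\langle x,y\mid x^2,y^2\rangle$ of $F$, every $\phi_\epsilon$ gives the same tuple $(x,\dots,x,y,\dots,y)$. By (R2), some braid carries this tuple to $(y,x,\dots,x,y)$, where the $2n-4$ middle entries consist of adjacent pairs $(x,x)$ and $(y,y)$. Let $z_1,\dots,z_{2n}$ be the corresponding system of meridians in $\pi_1(\Sigma)$. The curves $z_1\cdots z_p$, for $2\leq p\leq 2n-2$, form a pants decomposition $C$. For even $p$ they map to $yx$.

The groups of the pants are $\langle z_1\cdots z_p,\,z_{p+1}\rangle$, for $1\leq p\leq2n-2$. The image of each in the quotient contains $yx$ and one of $x,y$, so it is nonabelian. Two noncommuting elements of $F$ freely generate a subgroup. Hence every $\phi_\epsilon$ is injective on the group of every pair of pants.

Give all curves of $C$ weight one, and suppose that curves $\delta_k\in\mathcal E$ converge to $C$ in $\PML$. We may assume that a single $\phi=\phi_\epsilon$ kills them all. In Dehn--Thurston coordinates, the ratio of the intersection number of $\delta_k$ to its twisting number tends to zero at each curve of $C$. The intersection numbers are eventually positive, since $\delta_k$ is connected and $C$ is not. So $\delta_k$ is a cyclic concatenation of essential arcs in the pants, taken from a fixed finite list, alternating with paths which wind around curves of $C$. The least number of turns in these paths tends to infinity.

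We finish with the cancellation argument of Baumslag's lemma~\cite{Ba}. An essential arc in a pair of pants joins two boundary loops which do not commute when based along that arc. Their images $f,f'\in F$ do not commute either. So the cancellation in $f^pf'^{\,p'}$ is bounded independently of $p,p'\in\mathbb Z$. Only finitely many arcs occur, so the cancellation at all junctions of the word $\phi(\delta_k)$ is uniformly bounded. For large $k$, the middle of each long power survives in the cyclically reduced word. Thus $\phi(\delta_k)\neq1$, a contradiction.
\end{proof}

\subsection{Weaves of Large Distance}

\begin{lemma}\label{lem:pA}
For every nonempty open set $O\subset\PML$, some weave in $N_0$ acts on $\Sigma$ as a pseudo-Anosov map with both fixed points in $O$.
\end{lemma}

\begin{proof}
The weave $\sigma_{2b}^2$ acts as the Dehn twist about an essential curve $\delta$. Conjugating it by a high power of a pseudo-Anosov pure braid, we get a weave acting as the twist about a curve $\delta'$ such that $\delta$ and $\delta'$ fill $\Sigma$. By Thurston's construction, the first twist times the inverse of the second is pseudo-Anosov.

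Choose a simple closed curve in $O$. The Dehn twist about it is induced by a pure braid, and high powers of this twist move both fixed points of our pseudo-Anosov map into $O$. Conjugating accordingly gives an element of $N$ with the required fixed points. Some positive power of it lies in $N_0$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:universal}]
We may assume that $D\geq3$. Let $\omega_0$ be the weave from Section~\ref{sec:construction}. By Lemma~\ref{lem:notdense} there are disjoint nonempty open sets $O_1,O_2\subset\PML$ such that $O_1$ misses the closure of $\mathcal D\omega_0$ and $O_2$ misses the closure of $\mathcal E$. Apply Lemma~\ref{lem:pA} to each, obtaining $f_1,f_2\in N_0$. By north--south dynamics, after replacing $f_1$ by a power, the closure of $\mathcal D\omega_0f_1$ lies in $O_1$. It then misses the repelling point of $f_2$. So the sets $\mathcal D\omega_0f_1f_2^k$ converge uniformly to the attracting point $\lambda\in O_2$ of $f_2$.

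Suppose that for infinitely many $k$ there are curves $\delta_k\in\mathcal D\omega_0f_1f_2^k$ and $\delta_k'\in\mathcal E$ at distance less than $D$. Then $\delta_k\to\lambda$. The intersection number is continuous, and $\lambda$ is the only point of $\PML$ having zero intersection with $\lambda$. Passing one edge at a time along paths from $\delta_k$ to $\delta_k'$, we conclude that $\delta_k'\to\lambda$. This contradicts the choice of $O_2$.

So for large $k$, the weave $\omega=\omega_0f_1f_2^k$ puts $\mathcal D\omega$ at distance at least $D$ from $\mathcal E$. By Remark~\ref{rem:coset}, it satisfies Equation~\ref{eq:main} for all $\zeta$ and $\eta$. The level sphere between $\omega$ and $\zeta\times\eta$ is thus a minimal bridge sphere. Its upper disk set is $\mathcal D\omega$ and its lower disk set lies in $\mathcal E$, so its distance is at least $D$.
\end{proof}

\section{One Net for Every Fish}\label{sec:end}

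The unknot constructed in Section~\ref{sec:coxeter} is easy to draw, but it is fitted to the link. The weave of Section~\ref{sec:proof} fits every link of the given width, at the price of being very long, and we have not tried to shorten it. In both cases the lower bounds use the meridians of the added link, so they do not decide MRC for $L$ itself.

\end{document}
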